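\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\isom}{{\text{Isom}(\H)}}

\begin{document}
\title{Random tilings of the hyperbolic plane with a prescribed tile distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A hyperbolic polygon with given angles can change its shape without changing its area. When such polygons tile the hyperbolic plane $\H$ edge-to-edge, neighbors must agree on the length of their common side. The shapes in a random tiling therefore form a random field with hard constraints. We ask what the distribution of a single tile says about the whole tiling.

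Fix integers $k\ge5$ and $m\ge2$. By a \emph{polygon} we mean a compact convex $k$-gon with all angles $\pi/m$, and by its \emph{shape} its congruence class. Right-angled hexagons are the case $k=6$, $m=2$. Let $\Omega$ be the space of locally finite edge-to-edge tilings of $\H$ by polygons. Two tilings are close if, on a large disk around a base point $0$, one is obtained from the other by moving the vertices slightly. An \emph{invariant measure} is an $\isom$-invariant Borel probability measure on $\Omega$. Its \emph{marginal} is the law of the shape of the tile containing $0$.

This model was introduced by Kenyon \cite{Ken}. For a probability measure $\nu$ on $\R_+=(0,\infty)$, let $\mu(\nu)$ be the law of a right-angled hexagon with three alternate sides drawn independently from $\nu$. The main theorem of \cite{Ken} states that if $\nu$ has full support, then $\mu(\nu)$ is the marginal of an invariant measure of full support. Kenyon also treats one particular law on right-angled pentagons, and expects a similar result for $k>6$. Ergodicity is not discussed there.

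We solve the problem for an arbitrary law $\mu$ on shapes. There are two obstructions. First, a tiling with marginal $\mu$ almost surely avoids any given null set of shapes. Writing $\Omega_S$ for the set of tilings all of whose shapes lie in $S$, we see that it lies in the closed set
$$\Omega_\mu=\bigcap_{\mu(S)=1}\overline{\Omega_S}.$$
Second, the shapes might fall into two families with no side length in common. Call $\mu$ \emph{reducible} if there is a Borel set $A\subset\R_+$ such that almost every polygon has either all or none of its side lengths in $A$, and both cases have positive probability. Otherwise $\mu$ is \emph{irreducible}. Our main result is that there are no other obstructions.

\begin{theorem}\label{main}
Let $k\ge5$, $m\ge2$, and let $\mu$ be any probability measure on shapes.
\begin{enumerate}[(i)]
\item Every invariant measure with marginal $\mu$ is supported in $\Omega_\mu$. There is such a measure $\lambda$ whose support is exactly $\Omega_\mu$.
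\item If $\mu$ is reducible, no invariant measure with marginal $\mu$ is ergodic. If $\mu$ is irreducible, the measure $\lambda$ in (i) can be chosen mixing under $\isom$.
\item If $\mu$ is irreducible and not a point mass, one can require in addition that $\lambda$-almost every tiling has trivial symmetry group.
\end{enumerate}
\end{theorem}

Thus $\mu$ is the marginal of an invariant measure of full support if and only if $\Omega_S$ is dense whenever $\mu(S)=1$. The conditions can be checked in the natural cases.

\begin{theorem}\label{dens}
In each of the following cases $\mu$ is irreducible and $\Omega_\mu=\Omega$, so that $\mu$ is the marginal of a mixing invariant measure of full support.
\begin{enumerate}[(a)]
\item $k\ge5$ and $m\ge2$ are arbitrary, and $\mu$ has an almost everywhere positive density on the $(k-3)$-dimensional space of shapes.
\item $k=6$, $m=2$ and $\mu=\mu(\nu)$, where the absolutely continuous part of $\nu$ has full support.
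\end{enumerate}
\end{theorem}

Part (a) contains the extension to $k>6$ expected in \cite{Ken}. That paper also asks for an invariant measure on tilings by \emph{trigonometric} hexagons, the right-angled hexagons whose opposite sides are equal. In Section \ref{densities} we find a mixing one whose support is the set of all such tilings.

One might hope that full support of $\mu$ is enough. It is not.

\begin{theorem}\label{counter}
For right-angled hexagons there is a $\nu$ of full support with $\Omega_{\mu(\nu)}\ne\Omega$. For all $k\ge5$ and $m\ge2$ there is an absolutely continuous $\mu$ of full support with $\Omega_\mu\ne\Omega$.
\end{theorem}

So the theorem of \cite{Ken} needs a regularity assumption on $\nu$, and Theorem \ref{dens}(b) supplies one. Our $\nu$ is atomic, whereas the examples in \cite{Ken} have densities.

To prove Theorem \ref{main} we realize $\mu$ by a mixture of periodic tilings, and then cut and reglue these along sparse random seams. Gluing conditionally independent pieces along a tree is the idea behind Kenyon's construction. Related gluings appear in the Markovian triangulation of Curien and Werner \cite{CW} and in the invariant random subgroups of \cite{ABB,Rai}. For $m=2$ our periodic tilings come from reflecting in the sides of a convex union of tiles, a device of Scott \cite{Sco}. The step from null sets to measures on finite patches rests on Kellerer's duality theorem \cite{Kel}.

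\section{Measures on polygons}

\subsection{Polygons}

Let $P\subset\R_+^k$ be the set of side length vectors $(\ell_i)_{i\in\Z/k}$ of polygons with cyclically labelled sides. It is the Teichm\"uller space of a reflection orbifold, and so is homeomorphic to $\R^{k-3}$ \cite[Ch.~13]{Thu}. The dihedral group $D_k$ acts on $P$ by relabelling. We identify sets of shapes, and measures on shapes, with $D_k$-invariant ones on $P$.

\begin{lemma}\label{poly}
$P$ is a smooth submanifold of $\R^k$ on which $d\ell_i,d\ell_{i+1}$ are everywhere linearly independent. If $k\ge6$ and $j\ne i,i+1$, so are $d\ell_i,d\ell_{i+1},d\ell_j$.
\end{lemma}

\begin{proof}
A broken line with lengths $\ell_1,\dots,\ell_k$ and angles $\pi/m$ closes up when a product $g(\ell)\in PSL_2(\R)$ of translations and rotations is the identity. The set $P$ is open in $g^{-1}(1)$. At a point of $P$, the derivative $\partial g/\partial\ell_i$ is the infinitesimal translation $v_i$ along side $i$. Identify the Lie algebra with Minkowski space, so that the line of side $i$ is $v_i^\perp\cap\H$. Then $v_r,v_{r+1}$ span the plane orthogonal to the common vertex of sides $r,r+1$. No other $v_t$ lies in this plane, by convexity. So any three of the vectors which include two consecutive ones form a basis.

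Hence $P$ is a manifold with tangent space $\{a:\sum a_iv_i=0\}$. The forms $d\ell_i$, $i\in J$, are independent on it whenever the complement of $J$ contains such a triple. This covers both cases.
\end{proof}

\subsection{Patches}

Let $W=\langle s_i\ (i\in\Z/k)\mid s_i^2,\ (s_is_{i+1})^m\rangle$ be the reflection group of the regular polygon, and $W^+$ its subgroup of elements of even length. We index the tiles of the regular tiling by $W$, so that $w$ and $ws_i$ share their side $i$. A \emph{field} is a map $h\colon W\to P$ such that
\begin{equation}\label{match}
\ell_i(h(w))=\ell_i(h(ws_i))\qquad\text{for all $w$ and $i$.}
\end{equation}
Every tiling in $\Omega$ is combinatorially the regular one, as one sees by replacing each tile with a regular polygon. So a tiling with one labelled tile defines a field.

Let $Q_0=\{1\}$, and let $Q_{n+1}\subset W$ be the set of tiles meeting a tile of $Q_n$. Side $i$ of $w\in Q_n$ is \emph{free} if $ws_i\notin Q_n$. A \emph{patch} is a map $Q_n\to P$ satisfying (\ref{match}) on the sides which are not free. Let $M_n$ be the space of patches on $Q_n$.

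\begin{lemma}\label{corona}
The tiles of $Q_n$ form a disk, and each boundary vertex belongs to one or two of them. For $n\ge1$ some tile has three consecutive free sides. The polygons of any patch fit together to form a convex subset of $\H$.
\end{lemma}

\begin{proof}
A compact hyperbolic disk with piecewise geodesic boundary and angles at most $\pi$ develops injectively onto a convex set, since any two of its points are joined by a geodesic. As $2\pi/m\le\pi$, the last claim follows from the first.

Suppose the first claim holds for $Q_n$. Abstractly attach a regular tile to each boundary edge. Then close the gap at each old boundary vertex with $2m-3$ or $2m-4$ further tiles, according as it belonged to one or two tiles. (If this number is $0$, glue the two sides of the gap.) The new tiles form a ring. Those attached to edges have $k-3\ge2$ consecutive free sides, and the others have $k-2\ge3$. The result is a disk whose boundary vertices lie in one or two tiles. It embeds, and so it is $Q_{n+1}$. At every stage some boundary vertex lies in only one tile, so tiles of the second kind occur.
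\end{proof}

Every field $h$ therefore develops to a tiling $T(h)$ of an open convex subset of $\H$. We place tile $1$ with its labels running counterclockwise and its side $1$ leaving $0$ in a fixed direction. Call $h$ \emph{complete} if $T(h)$ covers $\H$. The map $(g,h)\mapsto gT(h)$, defined for isometries $g$ and complete fields $h$, is continuous, open and onto $\Omega$.

\begin{lemma}\label{cover}
Let $h$ be a field with a distinguished set of edges, called breaks. Suppose that every set of tiles connected across edges other than breaks contains finitely many shapes, and that every bounded subset of $\H$ meets finitely many breaks. Then $h$ is complete.
\end{lemma}

\begin{proof}
Otherwise $T(h)$ misses a half-plane, and there is a segment which avoids all vertices and runs from a covered point to an uncovered one. It passes through an infinite sequence of tiles, each adjacent to the next. From some point on it crosses no break, so these tiles have bounded diameter. But a bounded set cannot contain infinitely many tiles of equal area.
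\end{proof}

The next lemma extends any patch to a periodic tiling without using new shapes.

\begin{lemma}\label{periodic}
For $n\ge1$ there are a finite set $Z_n$ with a transitive right $W$-action, a point $z_0\in Z_n$ and a map $\phi\colon Z_n\to Q_n$ such that:
\begin{enumerate}[(a)]
\item $\phi(zs_i)\in\{\phi(z),\phi(z)s_i\}$ for all $z$ and $i$;
\item $\phi(z_0w)=w$ for $w\in Q_n$;
\item for some $z$ and $i$ we have $zs_{i-1}=zs_i=zs_{i+1}$ and $\phi(zs_i)=\phi(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in Q_n$ of even length let $Y_w=\{w\}$. For $w$ of odd length let $Y_w$ consist of $w$ and $m-2$ new points. Fix a cyclic permutation $c_w$ of $Y_w$, and let $Y$ be the disjoint union of the $Y_w$. Define a permutation $\sigma_i$ of $Y$ as follows. If side $i$ of $w$ is free, then $\sigma_i=c_w$ on $Y_w$. Otherwise $\sigma_i$ sends $w$ to $ws_i$ and fixes the rest of $Y_w$.

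We claim that $(\sigma_{i+1}^{-1}\sigma_i)^m=1$. Take a vertex between sides $i$ and $i+1$, and consider the tiles $w\in Q_n$ containing it. The union of their sets $Y_w$ is preserved by $\sigma_i$ and $\sigma_{i+1}$. If there are $2m$ such tiles, the claim on this union is the relation in $W$. If there is one, then $\sigma_i=\sigma_{i+1}$ there. If there are two, they have opposite parity and the union has $m$ points. One of the two permutations is an $(m-1)$-cycle, and the other transposes a point of that cycle with the remaining point. So $\sigma_{i+1}^{-1}\sigma_i$ is an $m$-cycle. This proves the claim.

Thus $W$ acts on $Y\times\{+,-\}$ by
$$(y,+)s_i=(\sigma_iy,-),\qquad (y,-)s_i=(\sigma_i^{-1}y,+).$$
Let $Z_n$ be the orbit of $z_0=(1,+)$, and put $\phi(y,\pm)=w$ for $y\in Y_w$. Property (a) is clear, and (b) holds because $Q_n$ is connected across edges. For (c) take $z=z_0w$, where $w$ has free sides $i-1,i,i+1$.
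\end{proof}

For $p\in M_n$, the map $w\mapsto p(\phi(z_0w))$ is a field which extends $p$ and has the same shapes. It is complete by Lemma \ref{cover}, with no breaks. Call an open set $O\subset M_n$ \emph{attainable} if, for every $S$ with $\mu(S)=1$, it contains a patch with all shapes in $S$. We conclude that for a complete field $h$,
\begin{equation}\label{crit}
T(h)\in\Omega_\mu\iff\text{for all $n\ge1$, all open sets containing $h|_{Q_n}$ are attainable.}
\end{equation}

\subsection{Densities}\label{densities}

Call a closed, connected, $D_k$-invariant submanifold $N\subset P$ \emph{flexible} if $d\ell_i,d\ell_{i+1}$ are everywhere independent on $N$, for all $i$. By Lemma \ref{poly}, $P$ is flexible. Let $M_n(N)$ be the set of patches with values in $N$.

\begin{lemma}\label{subm}
If $N$ is flexible, then $M_n(N)$ is a manifold, and $p\mapsto p(w_0)$ is a submersion to $N$ for every $w_0\in Q_n$. If $k\ge6$, the lengths of any two distinct edges have everywhere independent differentials on $M_n$.
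\end{lemma}

\begin{proof}
Order $Q_n$ by word distance from $w_0$. For each $w$, the generators $s_i$ for which $ws_i$ is closer to $w_0$ generate a finite group \cite[Lemma 4.7.2]{Dav}. So $w$ shares at most two sides with earlier tiles, and if two, they are adjacent. By flexibility the linearized equations (\ref{match}) can be solved one tile at a time, with any right-hand side and any initial vector at $w_0$. This proves the first statement.

Now let $k\ge6$ and let $e\ne e'$ be edges. Choose $w_0$ containing $e$, and let $w$ be the first tile containing $e'$. Take the zero vector at all tiles before $w$. By Lemma \ref{poly} there is a vector at $w$ which changes the length of $e'$, but not the lengths of the sides shared with earlier tiles (or, if $w=w_0$, not the length of $e$). Continuing tile by tile gives a tangent vector to $M_n$ which changes $e'$ and not $e$. The roles of $e$ and $e'$ can be exchanged.
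\end{proof}

\begin{lemma}\label{flex}
If $N$ is flexible and $\mu$ is equivalent to the volume on $N$, then $\mu$ is irreducible and $\Omega_\mu=\Omega_N$.
\end{lemma}

\begin{proof}
The set $\Omega_N$ is closed, so it contains $\Omega_\mu$. If $\mu(S)=1$, then by Lemma \ref{subm} almost every patch in $M_n(N)$ has all its shapes in $S$. Hence $\Omega_N\subset\Omega_\mu$ by (\ref{crit}).

Suppose $\one_A(\ell_1)=\one_A(\ell_2)$ almost everywhere. Since $\ell_1,\ell_2$ extend to local coordinates, this function is locally almost everywhere constant. As $N$ is connected, it is almost everywhere constant.
\end{proof}

Taking $N=P$ proves Theorem \ref{dens}(a). For right-angled hexagons, $(\ell_1,\ell_3,\ell_5)\in\R_+^3$ are smooth coordinates on $P$, and
\begin{equation}\label{cos}
\cosh\ell_4=\frac{\cosh\ell_1+\cosh\ell_3\cosh\ell_5}{\sinh\ell_3\sinh\ell_5}.
\end{equation}
Define $\theta_i\in(0,\pi/2)$ by $\sin\theta_i=1/\cosh\ell_i$. By (\ref{cos}), $\ell_4=\ell_1$ if and only if $\theta_1+\theta_3+\theta_5=\pi/2$. So the trigonometric hexagons form an open triangle, as noted in \cite{Ken}. Any two adjacent sides are coordinates on this triangle, so it is flexible. By Lemma \ref{flex} and Theorem \ref{main}, \emph{every law with a positive density on it is the marginal of a mixing invariant measure whose support is the set of all tilings by trigonometric hexagons.}

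\begin{proof}[Proof of Theorem \ref{dens}(b)]
If $\one_A(\ell_1)=\one_A(\ell_3)$ almost surely for independent $\ell_1,\ell_3$ of law $\nu$, then $\nu(A)$ is $0$ or $1$. So $\mu(\nu)$ is irreducible.

Now let $A$ be the set where the density of the absolutely continuous part of $\nu$ is positive. Discard a null set so that each point of $A$ is a Lebesgue density point of $A$. Then $A$ is still dense in $\R_+$. Let $f_1,\dots,f_r$ be the edge length functions on $M_n$, and let $O\subset M_n$ be open and nonempty. We find a point of $O$ with all $f_i\in A$, by repeating the argument of Steinhaus's theorem on sumsets.

Suppose $p\in O$ and $f_1(p),\dots,f_j(p)\in A$, where $0\le j<r$. By Lemma \ref{subm} there is a vector $v\in\ker df_{j+1}(p)$ on which none of $df_1,\dots,df_j$ vanishes. Choose a smooth map $c(t,u)$ into $O$ with
$$c(0,0)=p,\qquad \partial_uc(0,0)=v,\qquad f_{j+1}(c(t,u))=f_{j+1}(p)+t.$$
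Let $\eps$ be small, $|t|\le\eps$ and $i\le j$. On $[-\eps,\eps]$ the function $u\mapsto f_i(c(t,u))$ has derivative bounded away from zero, and it stays within $O(\eps)$ of the density point $f_i(p)$. So it lies outside $A$ only on a set of measure $o(\eps)$, uniformly in $t$. Choose $|t|\le\eps$ with $f_{j+1}(p)+t\in A$, and then $u$ outside these $j$ sets. At $c(t,u)$ the first $j+1$ lengths lie in $A$.

By induction we reach a point of $O$ with all $f_i\in A$. It is a density point of every $f_i^{-1}(A)$, so the patches in $O$ with all lengths in $A$ have positive volume. A set $S$ of full measure for $\mu(\nu)$ contains Lebesgue almost every hexagon with all sides in $A$. By Lemma \ref{subm}, almost all of these patches have their shapes in $S$. Thus $O$ is attainable, and (\ref{crit}) applies.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem \ref{counter}]
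Choose a dense sequence $t_1,t_2,\ldots$ in $(1,\infty)$ which is algebraically independent over $\mathbb Q$. Let $\nu$ be purely atomic, with an atom at each $\operatorname{arccosh}t_r$. Let $S$ be the set of hexagons having three alternate sides among the atoms. By (\ref{cos}), each remaining side $\ell$ of such a hexagon satisfies
$$\cosh^2\ell=\frac{(x+yz)^2}{(y^2-1)(z^2-1)},$$
where $x,y,z$ are the three numbers $t_r$ involved, not necessarily distinct. Regard the right side as a rational function of the $t_r$. The order of its pole along $t_r=1$ is the number of times $t_r$ occurs in $(y,z)$. In particular it has a pole, so $\ell$ is not an atom. Moreover $\ell$ determines the unordered pair $y,z$, then $x$, and hence the shape.

It follows that in a tiling in $\Omega_S$ every tile is congruent to a neighbor. This is a closed condition. On the other hand, by Lemma \ref{subm} there is a patch on $Q_1$ with all edge lengths distinct. It extends to a tiling which violates the condition. So $\Omega_S$ is not dense.

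For the second statement, take a tiling $T_0$ containing two different shapes; one exists by Theorems \ref{main} and \ref{dens}(a). Let $\delta$ be the distance between these shapes in $P/D_k$, and let $O_1,O_2,\ldots$ be a base of nonempty open sets of $P$. We choose compact sets $K_r\subset O_r$ of positive volume and diameter less than $\delta/2$, such that the sets $E_r=\bigcup_i\ell_i(K_r)$ are nowhere dense and pairwise disjoint.

This can be done inductively because the $\ell_i$ are submersions. Take a small closed ball in $O_r$ on which all the $\ell_i$ avoid $E_1\cup\dots\cup E_{r-1}$. Delete from it the polygons having a side length in some dense open subset of $\R_+$ of sufficiently small measure.

Let $\mu$ be the law on shapes given by a positive combination of the volumes on all the $K_r$. It is absolutely continuous with full support. A tiling with shapes from $\bigcup K_r$ uses only one $K_r$. So the shapes of any tiling in $\Omega_\mu$ are within $\delta/2$ of each other, and $T_0\notin\Omega_\mu$.
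\end{proof}

The criterion (\ref{crit}) cannot be reduced to patches of bounded size. Given $n$, use Lemma \ref{subm} to choose a dense sequence in $M_n$ in which different patches have no edge length in common. Let $\mu$ be purely atomic, with atoms at the shapes of these patches. Every nonempty open subset of $M_n$ is attainable. Yet a tiling in $\Omega_\mu$ has at most $|Q_n|$ shapes, while Theorem \ref{dens}(a) gives tilings with infinitely many.

\section{Tiling}

We now prove Theorem \ref{main}, beginning with the two obstructions. Consider an invariant measure with marginal $\mu$, and let $\mu(S)=1$. Almost surely the tile at each point of a countable dense subset of $\H$ has its shape in $S$. So $\Omega_S$ has measure one, and the support lies in $\Omega_\mu$. If a set $A$ shows that $\mu$ is reducible, then almost surely either all edges of the tiling have lengths in $A$ or none has. These are invariant events of positive probability, so the measure is not ergodic. It remains to construct $\lambda$.

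\subsection{Periodic tilings}

A \emph{model} is a standard probability space $(X,\eta)$ with a measure-preserving right action of $W$ and a measurable map $\chi\colon X\to P$ such that $\ell_i(\chi(xs_i))=\ell_i(\chi(x))$. It defines a random field $h_x(w)=\chi(xw)$. We write $\ell_i(x)$ for $\ell_i(\chi(x))$. Put $V_i=\langle s_{i-1},s_i,s_{i+1}\rangle$. An \emph{$i$-port} is a $V_i$-invariant measurable subset of $X$ on which the function $\ell_i$ is $V_i$-invariant. Ports are the places where we will cut.

We first deal with the labelling of sides. If $\mu$ is reducible put $P_1=P$. If it is irreducible, consider the $\sigma$-algebra $\mathcal I$ of subsets of $P$ which, for each $i$, agree modulo $\mu$-null sets with a set of the form $\ell_i^{-1}(A)$. The group $D_k$ acts on $\mathcal I$. For a $D_k$-invariant member the same $A$ works for all $i$, so by irreducibility it has measure $0$ or $1$. Hence the translates of any non-null member cover $P$ up to a null set, and its measure is at least $1/(2k)$. So $\mathcal I$ has an atom, which we take as $P_1$.

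In both cases let $\mu_1=\mu(\,\cdot\mid P_1)$. It induces the law $\mu$ on shapes. In the irreducible case, since $P_1$ is an atom,
\begin{equation}\label{atom}
\text{if $\psi_1(\ell_1)=\dots=\psi_k(\ell_k)$ $\mu_1$-a.e., then this function is $\mu_1$-a.e.\ constant.}
\end{equation}

We use the following consequence of Kellerer's theorem, due to Beiglb\"ock, Goldstern, Maresch and Schachermayer \cite[Prop.~2.1]{BGMS}. \emph{Let $O$ be a Borel subset of a finite product of Polish probability spaces. Either there are null sets in the factors such that every point of $O$ has a coordinate in the corresponding null set, or some coupling of the given measures gives $O$ positive mass.}

\begin{lemma}\label{start}
There is a model $X$ with finite orbits in which $\chi$ has law $\mu_1$, together with $i$-ports $A_i$ $(i\in\Z/k)$ satisfying $A_i\cap A_{i+1}=\emptyset$, such that:
\begin{enumerate}[(a)]
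\item for all $n\ge1$ and every attainable $O$ in a fixed countable base of $M_n$, the patch $h_x|_{Q_n}$ lies with positive probability in a relabelling of $O$;
\item the law of $\chi$ on each $A_i$ is equivalent to $\mu_1$;
\item if $\mu$ is irreducible, a $W^+$-invariant function which on each $A_i$ is a function of $\ell_i$ is almost everywhere constant.
\end{enumerate}
\end{lemma}

\begin{proof}
List the sets in (a) as $O_r\subset M_{n_r}$, $r\ge1$. By the quoted result, $O_r$ carries a nonzero measure $\kappa_r$ whose marginal at each tile is at most $\mu$. The group $D_k$ acts on $W$ preserving $Q_n$, and so acts on patches by relabelling. After relabelling and restricting $\kappa_r$, we may assume that tile $1$ lies in $P_1$. Membership in $P_1$ is almost surely decided by the length of any one labelled side. So all tiles then lie in $P_1$, and the marginals of $\kappa_r$ are at most $\mu_1$.

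Let $X_r=Z_{n_r}\times M_{n_r}$, with $W$ acting on the first factor, and put $\chi(z,p)=p(\phi(z))$. Give $X_r$ the product of counting measure and $2^{-r-1}|Z_{n_r}|^{-1}\kappa_r$. The images of these measures under $\chi$ add up to $\mu_1-\mu'$, where $\frac12\mu_1\le\mu'\le\mu_1$.

Let $X_0$ be the set of pairs $(H,\{i,j\})$, where $H\in P$ and $i,j$ are distinct non-adjacent indices. Give it the trivial action, the map $\chi(H,\{i,j\})=H$, and the product of $\mu'$ with the uniform distribution. Let $X$ be the disjoint union of $X_0,X_1,\ldots$.

Put $(H,\{i,j\})$ in both $A_i$ and $A_j$. For each $r\ge1$ choose one pair $z,i$ as in Lemma \ref{periodic}(c), and put $\{z,zs_i\}\times M_{n_r}$ in $A_i$. All the claims except (c) are now immediate.

For (c), suppose $f=\psi_i(\ell_i)$ on $A_i$. Looking at $X_0$ we find $\psi_i(\ell_i)=\psi_j(\ell_j)$ $\mu_1$-a.e.\ for non-adjacent $i,j$. The complement of a $k$-cycle is a connected graph for $k\ge5$, so this holds for all $i,j$. By (\ref{atom}) and (b), $f$ is constant on $\bigcup A_i$. This set meets every $W^+$-orbit.
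\end{proof}

\subsection{Gluing}\label{gluing}

Let $X$ be any model and $A$ an $i$-port. We build a new model by \emph{regluing along $A$}. Put
$$U=\langle s_j:j\ne i\rangle,\qquad V=V_i,\qquad L=\langle s_{i-1},s_{i+1}\rangle .$$
The presentation of $W$ shows that $W=U*_LV$. So the cosets $wU$ and $wV$ are the vertices of a tree whose edges are the cosets $wL$. As subsets of $W$, the edges form a partition, and each vertex is the union of its incident edges.

We define a random map $\xi\colon W\to X$ by first giving its law on each vertex. On $wU$, sample $x$ from $\eta$ and put $\xi(wu)=xu$. On $wV$, again sample $x$ from $\eta$. If $x\in A$, declare $wV$ to be a \emph{seam} with probability
\begin{equation}\label{prob}
\frac1{2+\ell},\qquad\text{where }\ell=\ell_i(x).
\end{equation}
If $wV$ is not a seam, put $\xi(wv)=xv$ for all $v\in V$. If it is a seam, do this only for $v\in L$. For each other edge $w'L\subset wV$, take an independent sample $x'$ from the conditional law $\eta_\ell=\eta(\,\cdot\mid A,\ \ell_i=\ell)$, and put $\xi(w'v)=x'v$ for $v\in L$.

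Because $A$ is a port, $\eta_\ell$ is $V$-invariant for almost every $\ell$. On a seam, given $\ell$, all the edges carry independent samples of $\eta_\ell$, including $wL$. So these laws do not depend on the choice of coset representatives, and the laws at the two ends of an edge agree on that edge.

Now sample at one vertex and proceed outwards, sampling each new vertex conditionally on the edge by which it is reached. The two sides of each edge are then conditionally independent given that edge. This property and the vertex laws determine the joint law. It is therefore independent of the starting vertex, and invariant under the action $(\xi w)(w')=\xi(ww')$.

Let $X'$ be the resulting probability space, with the seams recorded. Put $\pi(\xi)=\xi(1)$ and $\chi'=\chi\circ\pi$. This is a model, since $\ell_i$ is constant on each seam. The map $\pi$ preserves measure and commutes with $s_j$ for $j\ne i$. It also commutes with $s_i$ unless $V$ is a seam.

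Removing the vertex $U$ splits the tree into \emph{branches}, one for each edge at $U$. We regard a branch as the subset of $W$ formed by its edges. If $B$ is the branch containing $L$, then $V\subset B$, and the branches $uB$, $uL\in U/L$, partition $W$. Given $\xi(1)$, the configurations on different branches are independent. There are infinitely many branches, since $s_{i+1}s_{i+3}$ generates an infinite subgroup of $U$ meeting $L$ trivially.

\begin{lemma}\label{glue}
The reglued model has the following properties.
\begin{enumerate}[(a)]
\item Let $A'$ be a $j$-port with $j\ne i$, disjoint from $A$ if $j=i\pm1$. Then $\pi^{-1}A'$ is a $j$-port.
\item Given $\xi(1)=x$, with probability at least $2^{-|Q_n|}$ we have $\xi(w)=xw$ for all $w\in Q_n$.
\item Every bounded $W^+$-invariant function on $X'$ is almost everywhere equal to $f\circ\pi$, where $f$ is $W^+$-invariant and is a function of $\ell_i$ on $A$.
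\end{enumerate}
\end{lemma}

\begin{proof}
On $\pi^{-1}A'$ the map $\pi$ commutes with the generators of $V_j$, which gives (a). The event in (b) occurs if no coset of $V$ meeting $Q_n$ is a seam. There are at most $|Q_n|$ such cosets, and (\ref{prob}) is at most $1/2$.

For (c), let $F$ be invariant and put $F_0=F-\E[F\mid\pi]$. This function is invariant under $U^+=U\cap W^+$. Let $F_1$ be its conditional expectation given $\xi(1)$ and a finite set $K$ of branches. The group $U^+$ has no finite orbit on branches, so by Neumann's lemma \cite{Neu} some $u\in U^+$ moves $K$ off itself. Then $F_1$ and its translate by $u$ are conditionally independent and centered given $\xi(1)$, hence orthogonal. As $K$ increases, both tend to $F_0$ in $L^2$. So $F_0=0$, that is, $F=f\circ\pi$ with $f$ invariant under $U^+$.

Fix $j\ne i$. Invariance gives $F(\xi s_i)=F(\xi s_j)$, that is,
$$f(\xi(s_i))=f(xs_j),\qquad\text{where }x=\xi(1).$$
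Given $x$, with positive probability $V$ is not a seam. Hence $f(xs_i)=f(xs_j)$ almost everywhere, and $f$ is $W^+$-invariant. If $V$ is a seam, then $x$ and $\xi(s_i)$ are independent samples of $\eta_\ell$ given $\ell$. The same identity then forces $f$ to be $\eta_\ell$-almost surely constant, for almost every $\ell$.
\end{proof}

Start from the model $X$ of Lemma \ref{start} and reglue once along each of its $k$ ports, in any order. At each step the unused ports are pulled back by Lemma \ref{glue}(a). Let $\widehat X$ be the final model, $\Pi\colon\widehat X\to X$ the composition of the projections, and $h$ the random field of $\widehat X$. Each $h(w)$ has law $\mu_1$.

\subsection{Covering property}

The tiles may be arbitrarily long and thin, and we have made no moment assumption on $\mu$. The probability (\ref{prob}) was chosen to compensate for this.

\begin{lemma}
The field $h$ is almost surely complete.
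\end{lemma}

\begin{proof}
For $y\in\widehat X$, call side $i$ of tile $w$ a break if $\Pi(yws_i)\ne\Pi(yw)s_i$. Tiles connected without crossing breaks project into one orbit of $X$, so they have finitely many shapes. Only the regluing with index $i$ can create a break on side $i$. Hence by (\ref{prob})
$$\E\sum_i\big(2+\ell_i(h(1))\big)\,\one[\text{side $i$ of tile $1$ is a break}]\le k.$$

We apply the mass transport principle \cite{BLPS}. Fix $R>0$. The $R$-neighborhood of a segment of length $\ell$ has area at most $C_R(2+\ell)$. Let $a(w,w')$ be the sum, over the breaks $e$ of tile $w'$, of the area of the part of tile $w$ within distance $R$ of $e$. By invariance $\E\,a(1,w)=\E\,a(w^{-1},1)$. The tiles of $T(h)$ do not overlap, so
$$\E\sum_wa(1,w)=\E\sum_wa(w,1)\le kC_R.$$
Thus almost surely, for every integer $R$, almost every point of tile $1$ is within distance $R$ of only finitely many breaks. Lemma \ref{cover} now applies.
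\end{proof}

\subsection{Support and mixing}

Let $G=\isom$, and let $\tau_w$ be tile $w$ of $T(h)$. All tiles have the same area, so we can normalize the bi-invariant Haar measure of $G$ to give $\{g:g0\in\tau\}$ mass one for every tile $\tau$. Define $\lambda$ by
$$\int F\,d\lambda=\E\int_G\one[g0\in\tau_1]\,F(g^{-1}T(h))\,dg .$$
Its marginal is $\mu$. For $b\in G$, right invariance of $dg$ and completeness give
$$\int F(b^{-1}T)\,d\lambda(T)=\sum_w\E\int_G\one[gb^{-1}0\in\tau_1,\ g0\in\tau_w]\,F(g^{-1}T(h))\,dg.$$
In term $w$, take $w$ as the new base tile. This preserves the law of $h$, translates $g$ on the left, and turns the indicator into $\one[gb^{-1}0\in\tau_{w^{-1}},\ g0\in\tau_1]$. The sum is therefore $\int F\,d\lambda$, and $\lambda$ is invariant.

Let $\mathcal O\subset\Omega$ be an open set meeting $\Omega_\mu$. By (\ref{crit}) and continuity there is an attainable basic open set $O\subset M_n$ such that every complete field with restriction in $O$ gives a tiling in $G\mathcal O$. The same is then true of the relabellings of $O$. Lemmas \ref{start}(a) and \ref{glue}(b) give $\lambda(G\mathcal O)>0$. Countably many translates of $\mathcal O$ cover $G\mathcal O$, so $\lambda(\mathcal O)>0$. This proves Theorem \ref{main}(i).

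Now let $\mu$ be irreducible. Applying Lemma \ref{glue}(c) $k$ times, and then Lemma \ref{start}(c), shows that $W^+$ acts ergodically on $\widehat X$. Let $E\subset\Omega$ be a Borel set invariant under the orientation-preserving group $PSL_2(\R)$. The event $T(h)\in E$ is $W^+$-invariant. Its translate by $s_1$ is the event that the mirror image of $T(h)$ lies in $E$. The two events have the same probability, $0$ or $1$, and $\lambda(E)$ is the average of these probabilities. So $PSL_2(\R)$ acts ergodically.

By the Howe--Moore theorem \cite{HM}, every ergodic probability-preserving action of $PSL_2(\R)$ is mixing. This group has index two in $G$, so the action of $G$ is mixing too. This proves Theorem \ref{main}(ii).

\subsection{Symmetries}

Let $\mu$ be irreducible and not a point mass. By (\ref{atom}) there is an $i$ such that the shape is not $\mu_1$-almost surely a function of $\ell_i$. Perform the regluing with this index last, and use the notation of Section \ref{gluing} for that step. By Lemma \ref{start}(b), the shape is not $\eta_\ell$-almost surely constant, for a set of $\ell$ of positive measure. So there are $\delta>0$ and a set $A^*\subset A$ of positive measure with the following property: given $\xi(1)=x\in A^*$, tile $s_i$ takes no particular shape with probability more than $1-\delta$.

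A nontrivial symmetry of $T(h)$ permutes the tiles in the same way as some symmetry $\gamma\ne1$ of the regular tiling. Fix one of these countably many $\gamma$, and draw the branches in the regular tiling. The branch $B$ is connected across edges and has no tile in common with its mirror image $s_{i+2}B$. So it lies in a half-plane $D$ bounded by the mirror of $s_{i+2}$.

The discrete group $U$ has the infinite subgroup $L$ of infinite index, so it is non-elementary. Its limit set $\Lambda$ is infinite and invariant under $s_{i+2}$, and the pairs of fixed points of its hyperbolic elements are dense in $\Lambda\times\Lambda$. Also $\gamma$ fixes at most two points at infinity. Hence there is a hyperbolic $g\in U$ whose repelling point is outside the closure of $D$, and whose attracting point is not fixed by $\gamma$. The branches $g^nB$ shrink to the attracting point. So they are distinct, and for $n_0$ large their union $B^*$ over $n\ge n_0$ is disjoint from $\gamma B^*$.

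By Poincar\'e recurrence, almost every $x\in A^*$ has $xg^n\in A^*$ for infinitely many $n\ge n_0$. Condition on $\xi(1)=x$ and on all branches outside $B^*$. This fixes the shapes of the tiles $\gamma(g^ns_i)$. The shapes of the tiles $g^ns_i\in g^nB$ remain independent. Whenever $xg^n\in A^*$, tile $g^ns_i$ is congruent to tile $\gamma(g^ns_i)$ with probability at most $1-\delta$. So almost surely some such pair is not congruent, and $\gamma$ does not give a symmetry.

Thus the symmetry group is almost surely trivial on the event $\xi(1)\in A^*$. By ergodicity it is almost surely trivial. This completes the proof of Theorem \ref{main}.\qed
\medskip

In our tilings two neighboring tiles are congruent with positive probability, even when $\mu$ has a density.
\medskip

\noindent{\bf Question.} In Theorem \ref{dens}(a), can one also require the law of the patch on $Q_n$ to have a density on $M_n$, for every $n$?

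\section{Quadrilaterals and odd valence}

Kenyon \cite{Ken} found no analogous result for quadrilaterals with angles $2\pi/5$. In fact these tilings are rigid. A quadrilateral with all angles $2\pi/q$ is determined by one side. Indeed, that side determines the two rays leaving its ends. Two different choices of the fourth side would either bound a quadrilateral of angle sum $2\pi$, or cross and form a triangle with two angles adding up to $\pi$.

By this uniqueness the quadrilateral is symmetric in the perpendicular bisector of each side, so its sides are $a,b,a,b$. All tiles of an edge-to-edge tiling are then congruent, and $a$ and $b$ alternate around each vertex. If $q$ is odd this forces $a=b$, and the tiling is the regular one.

For polygons with more sides, odd valence also restricts the marginal. Consider hexagons with angles $2\pi/5$. Let $O$ be the open set of shapes in which three alternate sides are all longer than $c$ and the other three are all shorter, where $c$ is the side of the regular hexagon. The set $O$ is nonempty: in the notation of Lemma \ref{poly}, the regular hexagon has $v_1+v_3+v_5=v_2+v_4+v_6$, so $(1,-1,1,-1,1,-1)$ is a tangent vector.

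Long and short edges cannot alternate around a vertex of valence five. So at least one of the five corners at every vertex belongs to a tile with shape outside $O$. By mass transport between tiles and their corners, the marginal $\mu$ of any invariant measure satisfies $\mu(O)\le4/5$. Hence Theorems \ref{main} and \ref{dens}(a) do not extend as stated to odd valence, and we leave that case open.
\medskip

\noindent{\bf Question.} For odd $q$ and $k\ge5$, which laws on $k$-gons with angles $2\pi/q$ are marginals of invariant measures?

\begin{thebibliography}{XX}

\bibitem{ABB}
M. Ab\'ert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault, I. Samet,
On the growth of $L^2$-invariants of locally symmetric spaces, II: exotic invariant random subgroups in rank one, arXiv:1612.09510.

\bibitem{BGMS}
M. Beiglb\"ock, M. Goldstern, G. Maresch, W. Schachermayer,
Optimal and better transport plans, J. Funct. Anal. 256 (2009) 1907--1927.

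\bibitem{BLPS}
I. Benjamini, R. Lyons, Y. Peres, O. Schramm,
Group-invariant percolation on graphs, Geom. Funct. Anal. 9 (1999) 29--66.

\bibitem{CW}
N. Curien, W. Werner,
The Markovian hyperbolic triangulation, J. Eur. Math. Soc. 15 (2013) 1309--1341.

\bibitem{Dav}
M. Davis, The geometry and topology of Coxeter groups, Princeton Univ. Press (2008).

\bibitem{HM}
R. Howe, C. Moore,
Asymptotic properties of unitary representations, J. Funct. Anal. 32 (1979) 72--96.

\bibitem{Kel}
H. Kellerer,
Duality theorems for marginal problems, Z. Wahrsch. Verw. Gebiete 67 (1984) 399--432.

\bibitem{Ken}
R. Kenyon,
Right-angled hexagon tilings of the hyperbolic plane, arXiv:1503.05510.

\bibitem{Neu}
B. H. Neumann,
Groups covered by permutable subsets, J. London Math. Soc. 29 (1954) 236--248.

\bibitem{Rai}
J. Raimbault,
Invariant random subgroups in hyperbolic reflection groups, arXiv:2601.02195.

\bibitem{Sco}
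P. Scott,
Subgroups of surface groups are almost geometric, J. London Math. Soc. (2) 17 (1978) 555--565.

\bibitem{Thu}
W. Thurston, The geometry and topology of three-manifolds, Princeton lecture notes (1980).

\end{thebibliography}
\end{document}
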